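\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}

\newcommand{\dd}{\mathfrak{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qu}{/\!\!/}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
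\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Manin pairs and Marsden--Weinstein quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(D,G)$ be a group pair. We show that the orbit space of every
quasi-Poisson action of $G$ is the Marsden--Weinstein quotient, at level
zero, of an ordinary hamiltonian action of $D$ on a Poisson manifold.
We determine the symplectic leaves of this manifold, and deduce that each
reduced space of a $D/G$-valued moment map is an ordinary hamiltonian
quotient by $D$. No regularity, nondegeneracy or properness is assumed.
The double can be replaced by a compact subgroup of $G$ exactly when the
action on the level set is proper. A nilpotent Poisson Lie group shows
that, in general, it cannot be replaced by $G$.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to compare the quotients that arise from Lie-group valued
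moment maps with those of the usual theory. Alekseev and
Kosmann-Schwarzbach \cite{AK} attached a moment map theory to each group
pair $(D,G)$, unifying those of Lu \cite{Lu} and of Alekseev, Malkin and
Meinrenken \cite{AMM}. The group $G$ acts on a manifold $M$ with a
bivector $P$, which need be neither Poisson nor invariant, and a moment
map $\mu$ takes values in $S=D/G$. They proved that $P$ induces a Poisson
bracket on $M/G$. They also proved that the symplectic leaves of $M/G$
are the connected components of the reduced spaces $\mu^{-1}(s)/G_s$,
provided that $P$ is nondegenerate, $M/G$ is smooth, and $s$ is a regular
value.

This reduction theorem has since been extended in the language of Dirac
structures and of central maps \cite{BC}, \cite{Se}, \cite{BM},
\cite{MT}, for smooth quotients and under transversality or cleanness
assumptions. Singular quotients are well understood for proper actions
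that preserve a symplectic or Poisson structure \cite{SL}, \cite{BL},
\cite{FOR}. To bring a generalized moment map within reach of the usual
theory, one normally linearizes its target. This has been done for
compact Poisson Lie groups \cite{A}, near the unit for group valued moment
maps \cite{AMM}, \cite{AKM} and for coboundary Poisson Lie groups
\cite{AM3}, and near an orbit for proper groupoids \cite{Z}. It is
impossible in general, because a Poisson Lie group need not be
linearizable \cite{CGR}, \cite{Ch}.

We show that the quotients can nevertheless always be linearized, if one
reduces by $D$ instead of $G$. To every quasi-Poisson $G$-space $M$, with
or without a moment map, we associate an explicit Poisson manifold $Y$
with an ordinary hamiltonian action of $D$, such that $M/G=Y\qu D$. If
there is a moment map, the symplectic leaves of $Y$ are the connected
components of smooth manifolds $Y_{L,s}$, indexed by the leaves $L$ of $M$
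and the points $s\in S$, and
$$
Y_{L,s}\qu D=(L\cap\mu^{-1}(s))/G_s \ .
$$
This is a form of the theorem of \cite{AK} on symplectic leaves in which
none of its three hypotheses remains, and in which the action need not be
proper. The identification is global. It respects stabilizers and
Poisson structures at every point, singular or not. In particular,
reduction by an arbitrary Poisson Lie group $G$ in a group pair is
Marsden--Weinstein reduction by its Drinfeld double.

The construction combines two known devices. The first is the passage
from $M$ to the quasi-Poisson $D$-space $D\times_GM$, which is the point
of view of \v{S}evera's central pairs \cite{Se}, and is close to the
lifting theorem of Meinrenken and Tawfik \cite{MT}. The second is the
dynamical $r$-matrix of \cite{AM1}, \cite{AM2}. Its use to pass from
quasi-Poisson to Poisson structures goes back to \cite{BFP} and
\cite{AKM}, and the relation between dynamical $r$-matrices and Poisson
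brackets to \cite{EV} and \cite{Xu}. To our knowledge, the resulting
description of the quotients is new, as are the results of Section 5 on
the groups that can replace $D$.

Section 2 fixes the conventions. In Section 3 we construct $Y$
(Theorem \ref{model}). In Section 4 we determine its leaves (Theorem
\ref{leaves}), and recover those of $M/G$ when this space is smooth.
In Section 5 we ask whether a smaller group suffices. We prove that
$\mu^{-1}(s)/G_s$ can be obtained, globally, by ordinary reduction with a
maximal compact subgroup of $G$ if and only if $G_s$ acts properly on
$\mu^{-1}(s)$ (Theorem \ref{compact}). This yields the symplectic leaves
of $M/G$ for every proper quasi-Poisson action. One might hope that $G$
itself always suffices. We disprove this in Theorem \ref{counter}, by
exhibiting a compact regular level set which, as a $G$-manifold, is not
the zero level of any hamiltonian action of $G$ on a symplectic manifold.

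\section{Quasi-Poisson spaces and hamiltonian spaces}

In this section we recall the definitions of \cite{AK} in the form that
we shall need. The base field is $\R$. Immersed submanifolds are
injectively immersed, and carry their own topology. A map defined on a
subset of a manifold is called smooth if it has smooth local extensions.

\subsection{Group pairs}
We fix a group pair $(D,G)$. Thus $D$ is a connected Lie group whose Lie
algebra $\dd$ has an invariant scalar product $(~|~)$, and $G$ is a closed
connected subgroup whose Lie algebra satisfies $\g^\perp=\g$. We set
$S=D/G$ and $o=eG$. We identify $\dd^*$ with $\dd$, and write
$c(u,v,w)=(u|[v,w])$.

Let $\h$ be an isotropic complement of $\g$, let $u=u_\g+u_\h$ be the
decomposition of $u\in\dd$, and let $(e_i)$, $(\e^i)$ be dual bases of
$\g$ and $\h$. The anti-symmetric part $a$ of the canonical $r$-matrix
$\sum e_i\otimes\e^i$, the cobracket $F$ and the element
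$\varphi\in\bigwedge^3\g$ are given by
$$
a(u,v)=\tfrac12(u_\h-u_\g|v),\quad F(x)=\ad_xa\in{\textstyle\bigwedge^2}\g,
\quad \varphi(u,v,w)=c(u_\h,v_\h,w_\h).
$$

The generators of an action on a manifold $N$ are defined by
$u_Nf(n)=\frac{d}{dt}f(\exp(-tu)n)|_{t=0}$, and the notation is extended
to tensors. Left- and right-invariant tensors on $D$ carry the
superscripts $\lambda$ and $\rho$. For a $D$-manifold $N$ we define
$\kappa:T^*N\to\dd$ by $(\kappa\gamma|u)=\la\gamma,u_N\ra$. For a
$G$-manifold $M$ we define $j:T^*M\to\h$ by
$(j\alpha|x)=\la\alpha,x_M\ra$, $x\in\g$.

For a bivector $P$ we write $P^\sharp\alpha=P(\alpha,\cdot)$ and
$\{f,g\}=P(df,dg)$. We denote by $J_P$ the trivector such that
$$
J_P(df,dg,dh)=\cyc\{f,\{g,h\}\} \ .
$$
It is half the Schouten bracket $[P,P]$, for a suitable choice of sign.
Let $b\in\bigwedge^2\dd$, with $b(u,v)=(Bu|v)$. In the expansion of
$J_{b_N}$ the second derivatives combine into commutators, and one finds
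\begin{equation} \label{jac}
J_{b_N}=\la b,b\ra_N,\qquad \la b,b\ra(u,v,w)=\cyc(u|[Bv,Bw]) \ .
\end{equation}
Evaluation on triples of elements of $\g\cup\h$ gives
\begin{equation} \label{aa}
\la a,a\ra=\varphi-\tfrac14c \ .
\end{equation}

\subsection{Quasi-Poisson actions and moment maps}

\begin{definition}
A {\it quasi-Poisson space} is a $G$-manifold $M$ with a bivector $P$ such
that $J_P=\varphi_M$ and $\Lie_{x_M}P=-F(x)_M$ for $x\in\g$. A {\it moment
map} is a $G$-equivariant map $\mu:M\to S$ such that
\begin{equation} \label{moment}
P(\alpha,\mu^*\beta)=-\sum_i\la\alpha,(e_i)_M\ra\,\la\beta,\e^i_S\ra
\end{equation}
for all $1$-forms $\alpha$ on $M$ and $\beta$ on $S$. If a moment map is
given, $M$ is called {\it quasi-hamiltonian}.
\end{definition}

The signs are fixed by the requirement, made in \cite{AK}, that $S$ with
the bivector $P_S=-\sum(e_i)_S\otimes\e^i_S$ be quasi-hamiltonian, with the
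identity as moment map. A change of $\h$ replaces $a$ by $a+t$ and $P$ by
$P-t_M$, where $t\in\bigwedge^2\g$, and it preserves \eqref{moment}. Near
any point of $S$ one can choose $\h$ so that the $\e^i_S$ form a frame
\cite[Section 3.4]{AK}. If the $1$-forms $\hat x$ are defined by
$\la\hat x,\xi_S\ra=-(x|\xi)$ for $\xi\in\h$, then \eqref{moment} becomes
the condition $P(\cdot,\mu^*\hat x)=x_M$ of \cite{AK}.

On a quasi-hamiltonian space the distribution
$\mathcal D_m=\g\cdot m+\im P^\sharp_m$ is integrable
\cite[Section 5.4]{AK}, \cite{BC}. Its leaves are $G$-invariant, and are
called the {\it leaves of} $M$. The space is {\it nondegenerate} if
$\mathcal D=TM$.

\begin{proposition} \label{pairs}
Let $\mu$ be a moment map, $m\in M$ and $s=\mu(m)$. The pairs
$(x_M-P^\sharp\alpha,\ x+j\alpha)$, where $x\in\g$ and $\alpha\in T^*_mM$,
are exactly the pairs $(v,u)\in\mathcal D_m\times\dd$ such that
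$d\mu(v)=u_S(s)$.
\end{proposition}

\begin{proof}
Equation \eqref{moment} states that $d\mu(P^\sharp\alpha)=-(j\alpha)_S$.
With the equivariance of $\mu$, this gives one inclusion. For the other,
it is enough to obtain the pairs $(0,u)$ with $u$ in the stabilizer
$\dd_s$. This subalgebra is conjugate to $\g$, hence equal to its
orthogonal, so $u=\kappa\beta$ for some $\beta\in T^*_sS$. Set
$\alpha=\mu^*\beta$ and $x=u_\g=\sum\la\beta,\e^i_S\ra e_i$. Then
$j\alpha=u_\h$ by equivariance, and $P^\sharp\alpha=x_M$ by
\eqref{moment}.
\end{proof}

\subsection{Hamiltonian spaces and transverse bivectors}
Let $K$ be a Lie group with Lie algebra $\kk$. A {\it hamiltonian
$K$-space} is a Poisson manifold $(Y,\pi)$, with an action of $K$ that
preserves $\pi$, and an equivariant map $\Phi:Y\to\kk^*$ such that
$\{f,\Phi_u\}=u_Yf$ for $u\in\kk$. Its {\it zero level} is $\Phi^{-1}(0)$,
and $Y\qu K=\Phi^{-1}(0)/K$.

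An action which is not proper may have very few invariant functions. We
shall therefore compare Poisson structures on quotients point by point.

\begin{definition}
If a Lie group acts on a manifold with a bivector $P$, the {\it transverse
bivector} at $m$ is the restriction of $P_m$ to the conormal space of the
orbit of $m$. We regard it as a bivector on the normal space of the orbit.
\end{definition}

The transverse bivectors determine the brackets of all local invariant
functions. For a quasi-Poisson space they do not depend on $\h$. At a
point $y$ of the zero level of a symplectic hamiltonian $K$-space, the
transverse bivector is the inverse of the symplectic form on the slice
$\ker d_y\Phi/\kk\cdot y$.

\section{The hamiltonian model of a quasi-Poisson space}

In this section $(M,P)$ is an arbitrary quasi-Poisson space. We first
induce the action from $G$ to $D$, and then correct the Jacobi identity by
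means of a dynamical $r$-matrix.

\subsection{Induction to the double}
Let $N=D\times_GM$ be the quotient of $D\times M$ by the free and proper
action $g(d,m)=(dg^{-1},gm)$. The group $D$ acts on $N$ from the left, and
$M$ is embedded in $N$ by $m\mapsto[e,m]$. A covector $\gamma\in T^*_mN$
is determined by its restriction $\alpha\in T^*_mM$ and by
$\kappa\gamma$. These are related by $\kappa\gamma=x+j\alpha$, where
$x\in\g$ is arbitrary.

\begin{proposition} \label{induce}
The bivector $a^\lambda+P$ on $D\times M$ projects to a $D$-invariant
bivector $P_N$ on $N$, which does not depend on $\h$. It satisfies
$J_{P_N}=\frac14c_N$ and, in the above notation,
\begin{equation} \label{PN}
P_N^\sharp\gamma=P^\sharp\alpha-x_M+\tfrac12(\kappa\gamma)_N \ .
\end{equation}
\end{proposition}

\begin{proof}
The functions on $N$ are the functions $f$ on $D\times M$ such that
$x^\lambda f=-x_Mf$ for all $x\in\g$. On their differentials, $t^\lambda$
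coincides with $(-1)^kt_M$ for every $t\in\bigwedge^k\g$. The Lie
derivative of $a^\lambda+P$ along $x^\lambda+x_M$ is
$F(x)^\lambda-F(x)_M$, which therefore vanishes on these differentials.
Hence $a^\lambda+P$ projects to $N$. For the same reason, the term
$t^\lambda-t_M$ produced by a change of $\h$ projects to zero. Left
invariance is clear.

By \eqref{jac} and \eqref{aa},
$J_{a^\lambda+P}=\varphi^\lambda-\frac14c^\lambda+\varphi_M$. The first and
last terms cancel after projection. Since $c^\lambda=c^\rho$ and $u^\rho$
projects to $-u_N$, the middle term projects to $\frac14c_N$.

The pull-back of $\gamma$ to the point $(e,m)$ is
$(-\kappa\gamma,\alpha)$. Its image under $(a^\lambda+P)^\sharp$ is
$(x-\frac12\kappa\gamma,\ P^\sharp\alpha)$. A vector $u\in T_eD$ projects
to $-u_N$, and $x_N=x_M$ along $M$. This proves \eqref{PN}.
\end{proof}

\subsection{The dynamical $r$-matrix}
Let $\U$ be the set of $\xi\in\dd$ such that all eigenvalues of $\ad_\xi$
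have imaginary part in $(-2\pi,2\pi)$. It is an invariant, star-shaped,
open neighborhood of $0$, on which $\exp$ is a local diffeomorphism. For
$\xi\in\U$ we set
$$
R_\xi=\chi(\ad_\xi),\qquad \chi(z)=\frac1z-\frac12\coth\frac z2 \ .
$$
The function $\chi$ is odd, and holomorphic in the strip $|\im z|<2\pi$.
Thus $R_\xi$ is anti-symmetric and depends analytically on $\xi$. The
following identity is known \cite{AM1}, \cite{AM2}. We include a proof in
order to fix the signs.

\begin{proposition} \label{cdybe}
If $\partial_u$ denotes the derivative with respect to $\xi$ in the
direction $u$, then
$$
\cyc\Big((u|[R_\xi v,R_\xi w])+((\partial_uR_\xi)v|w)\Big)
=-\tfrac14c(u,v,w) \ .
$$
\end{proposition}

\begin{proof}
By analyticity we may assume that $\xi$ is small. A convergent power
series in $z_1,z_2,z_3$ defines a trilinear form, by letting $z_k$ act as
$\ad_\xi$ on the $k$-th argument of $c$. Since $c$ is invariant, this form
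depends only on the restriction of the series to the plane
$z_1+z_2+z_3=0$. The first term corresponds to $\chi(z_2)\chi(z_3)$. From
$$
(\partial_u\ad_\xi^n)v=\sum_{k=0}^{n-1}\ad_\xi^k[u,\ad_\xi^{n-1-k}v]
$$
we see that the second corresponds to $(\chi(z_1+z_2)-\chi(z_2))/z_1$. On
the plane this equals $-(\chi(z_2)+\chi(z_3))/z_1$, and
$\cyc 1/(z_2z_3)=0$. The total is therefore
$$
\cyc\Big(\chi(z_2)-\frac1{z_2}\Big)\Big(\chi(z_3)-\frac1{z_3}\Big)
=\frac14\cyc\coth\frac{z_2}2\coth\frac{z_3}2=-\frac14 \ ,
$$
by the addition formula for $\coth$.
\end{proof}

\subsection{The Poisson structure}
Let $Y=N\times\U$, with the diagonal action of $D$. Let $\Phi:Y\to\dd$ be
the second projection, so that $\Phi_u(n,\xi)=(\xi|u)$. We define a
bivector $\pi$ on $Y$ by
\begin{equation} \label{pi}
\begin{gathered}
\{f,g\}=P_N(df,dg)+(R_\xi\,\kappa df|\kappa dg) \ ,\\
\{f,\Phi_u\}=u_Nf,\qquad \{\Phi_v,\Phi_u\}=\Phi_{[u,v]} \ ,
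\end{gathered}
\end{equation}
for $f,g\in C^\infty(N)$ and $u,v\in\dd$. We embed $M$ in $Y$ by
$m\mapsto([e,m],0)$. A $G$-invariant function $f$ on an invariant open
subset of $M$ extends to a $D$-invariant function $\tilde f$, independent
of $\xi$, on an open subset of $Y$.

\begin{theorem} \label{model}
For every quasi-Poisson space $(M,P)$, the triple $(Y,\pi,\Phi)$ is a
hamiltonian $D$-space. Its moment map is a submersion with zero level
$D\times_GM$, so that
$$
Y\qu D=M/G \ .
$$
The embedding of $M$ carries the transverse bivectors of $P$ to those of
$\pi$. For invariant $f$, the vector field $\pi^\sharp d\tilde f$ coincides
with $P^\sharp df$ along $M$. In particular, the identification preserves
the Poisson brackets.
\end{theorem}

\begin{proof}
The bivector $\pi$ is $D$-invariant, because $P_N$ is invariant and $R$
and $\kappa$ are equivariant. The second line of \eqref{pi} states that
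$\{\cdot,\Phi_u\}=u_Y$. The Jacobi identity for three functions, one of
which is $\Phi_u$, thus follows from the invariance of $\pi$. Since $J_\pi$
is a tensor, it remains to consider $f,g,h\in C^\infty(N)$.

Set $u=\kappa df$, $v=\kappa dg$, $w=\kappa dh$, and let
$b_\xi\in\bigwedge^2\dd$ correspond to $R_\xi$. The vector field
$\{f,\cdot\}$ has the component $(P_N+(b_\xi)_N)^\sharp df$ along $N$ and
the component $u$ along $\U$. Hence
$$
J_\pi(df,dg,dh)=J_{P_N+(b_\xi)_N}(df,dg,dh)+\cyc((\partial_uR_\xi)v|w) \ ,
$$
where $\xi$ is held fixed in the first term. The Schouten bracket of $P_N$
with $(b_\xi)_N$ vanishes, since $P_N$ is invariant. By Proposition
\ref{induce} and \eqref{jac}, the first term is then
$(\frac14c+\la b_\xi,b_\xi\ra)(u,v,w)$. The sum vanishes by Proposition
\ref{cdybe}.

The statement on the zero level is clear. At $m\in M$, the covectors on
$Y$ that annihilate the $D$-orbit are the $\gamma+d\Phi_u$ with
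$\gamma\in T^*_mN$ and $\kappa\gamma=0$. For these, $x=0$, and the
restriction $\alpha$ is an arbitrary covector conormal to $G\cdot m$. By
\eqref{PN} and \eqref{pi},
\begin{equation} \label{conormal}
\pi^\sharp(\gamma+d\Phi_u)=P^\sharp\alpha-u_Y \ .
\end{equation}
The remaining assertions follow.
\end{proof}

We call $Y$ the {\it hamiltonian model} of $M$.

\section{Symplectic leaves}

We now show that the symplectic leaves of the model play the part of the
level sets of a moment map, and that they reduce to these level sets
whenever a moment map exists.

\subsection{The levels of a quasi-Poisson space}
The fibre over $o$ of the equivariant projection $Y\to D/G$ is
$X=M\times\U$, so $Y=D\times_GX$. For $\xi\in\U$ we introduce the
invertible operator
$$
\eta_\xi=\frac{\ad_\xi}{e^{\ad_\xi}-1} \ .
$$
The differential of $\exp$ at $\xi$ maps $\eta_\xi u$ to $u^\rho$. Hence
the differential of $\xi\mapsto e^\xi o$ maps $\eta_\xi u$ to $-u_S$.

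\begin{proposition} \label{tangent}
At a point $y=(m,\xi)$ of $X$,
$$
\im\pi^\sharp=\dd\cdot y+
\big\{\big(P^\sharp\alpha-x_M,\ \eta_\xi(x+j\alpha)\big)\ \big|\
x\in\g,\ \alpha\in T^*_mM\big\} \ .
$$
\end{proposition}

\begin{proof}
The covectors $d\Phi_u$ contribute $\dd\cdot y$. Let $\gamma\in T_m^*N$,
with $\kappa\gamma=x+j\alpha$, and set $w=(\frac12+R_\xi)\kappa\gamma$. By
\eqref{PN} and \eqref{pi},
$\pi^\sharp\gamma=(P^\sharp\alpha-x_M+w_N,\ \kappa\gamma)$. We subtract
$w_Y=(w_N,\ad_\xi w)$, and use the identity
$1-z(\frac12+\chi(z))=z/(e^z-1)$.
\end{proof}

Each symplectic leaf $\Y$ of $Y$ is $D$-invariant, and is a symplectic
hamiltonian $D$-space. Its zero level is $D\times_GZ_\Y$, where
$Z_\Y=\Y\cap M$ has the topology induced by $\Y$. We call the sets $Z_\Y$
the {\it levels} of $M$. They form a $G$-invariant partition of $M$, and
$Z_\Y/G=\Y\qu D$.

\subsection{Reduced spaces of moment maps}
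Assume that $\mu:M\to S$ is a moment map. Let $\Theta:Y\to S\times S$ be
the $D$-equivariant map whose restriction to $X$ is
$$
\Theta(m,\xi)=(\mu(m),\ e^\xi o) \ .
$$
For a leaf $L$ of $M$, let $Y_L=D\times_G(L\times\U)$. The map $\Theta$
and its restriction to $Y_L$ are submersions. Indeed, $D$ is transitive on
the first factor, and $\xi\mapsto e^\xi o$ is a submersion onto an open
subset of the second. The $D$-orbits in $S\times S$ are the immersed
submanifolds $\mathcal O_s=D\cdot(s,o)\cong D/G_s$, for $s\in S$. Therefore
$$
Y_s=\Theta^{-1}(\mathcal O_s),\qquad Y_{L,s}=Y_L\cap Y_s \ ,
$$
regarded as fibre products of $Y$ and $Y_L$ with $\mathcal O_s$, are
immersed submanifolds of $Y$. This holds whether or not $s$ is a regular
value of $\mu$.

\begin{theorem} \label{leaves}
Let $(M,P,\mu)$ be any quasi-hamiltonian space.

{\rm (i)} The symplectic leaves of $Y$ are the connected components of the
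manifolds $Y_{L,s}$. Thus $Y_s$ is a hamiltonian $D$-space, which is
symplectic if $M$ is nondegenerate, and $Y_{L,s}$ is always a symplectic
hamiltonian $D$-space.

{\rm (ii)} The zero levels of $Y_s$ and $Y_{L,s}$ are equivariantly
diffeomorphic to $D\times_{G_s}\mu^{-1}(s)$ and
$D\times_{G_s}(L\cap\mu^{-1}(s))$, the last intersection being regarded as
a subset of the manifold $L$. Hence
$$
Y_s\qu D=\mu^{-1}(s)/G_s,\qquad Y_{L,s}\qu D=(L\cap\mu^{-1}(s))/G_s \ ,
$$
and the transverse bivectors of these hamiltonian spaces at the points of
$\mu^{-1}(s)$ are those of $P$.
\end{theorem}

\begin{proof}
Let $y=(m,\xi)\in X\cap Y_{L,s}$. For $v\in T_mL$, the differential of
$\Theta$ maps $(v,\eta_\xi u)$ to $(d\mu(v),-u_S(e^\xi o))$. This vector is
tangent to the $D$-orbit if and only if there exists $u'\in\dd$ such that
$$
d\mu(v)=-u'_S(\mu(m)),\qquad u-u'\in\Ad_{e^\xi}\g \ .
$$
By Proposition \ref{pairs}, the first condition means that
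$v=P^\sharp\alpha-x_M$ and $u'=x+j\alpha$ for some $x$ and $\alpha$. By
Proposition \ref{tangent}, $T_yY_{L,s}$ is therefore the sum of
$\im\pi^\sharp$ and of the space of vectors $(0,\eta_\xi e^{\ad_\xi}x)$,
$x\in\g$. These vectors already belong to $\im\pi^\sharp$, since
$$
(0,\eta_\xi e^{\ad_\xi}x)=x_Y+(-x_M,\eta_\xi x) \ .
$$
By $D$-invariance, $TY_{L,s}=\im\pi^\sharp$ at all points of $Y_{L,s}$.
Each connected component of $Y_{L,s}$ is thus open in a symplectic leaf.
These components form a partition of $Y$, and the leaves are connected, so
each component is a whole leaf. It follows that $Y_s$ is a $D$-invariant
Poisson submanifold, which proves (i).

The equivariant map $Y_s\to\mathcal O_s$ shows that
$Y_s=D\times_{G_s}\Theta^{-1}(s,o)$, where $\Theta^{-1}(s,o)$ is a closed
submanifold of $Y$. On $\Phi^{-1}(0)$ we have
$\Theta([d,m],0)=(d\cdot\mu(m),d\cdot o)$. Therefore
$\Theta^{-1}(s,o)\cap\Phi^{-1}(0)$ is the subset $\mu^{-1}(s)$ of
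$M\subset Y$. The same argument applies with $Y_L$ in place of $Y$. The
last assertion follows from Theorem \ref{model}, because $Y_s$ and
$Y_{L,s}$ are invariant Poisson submanifolds of $Y$.
\end{proof}

\begin{example}
Let $M$ be a point, with $\mu(M)=o$. The leaf of $Y$ that contains the
zero level is $D\times_G(\g\cap\U)$. Since $\g=\g^\perp$, this is a
neighborhood of the zero section in the $D$-manifold $T^*S$.
\end{example}

\begin{example}
If $\h$ is a subalgebra, then $G$ is a Poisson Lie group, $D$ is its
double, and $M$ is a Poisson manifold with a Poisson action. When $S$ is
the dual group, $\mu$ is a moment map in the sense of \cite{Lu}. Theorem
\ref{leaves} expresses all its reduced spaces as Marsden--Weinstein
quotients by $D$, even if the dual group is not linearizable.
\end{example}

\subsection{Smooth orbit spaces}
Let $p:M\to M/G$ be the projection. The next statement contains the
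theorem on symplectic leaves of \cite[Section 5.5]{AK}.

\begin{corollary} \label{smooth}
Let $M$ be a quasi-Poisson space, and let $U\subset M/G$ be an open subset
with a manifold structure for which $p$ is a submersion over $U$. The
symplectic leaves of $U$ are the connected components of the spaces
$(Z_\Y\cap p^{-1}U)/G$. If $\mu$ is a moment map, they are the connected
components of the spaces $(L\cap\mu^{-1}(s)\cap p^{-1}U)/G_s$.
\end{corollary}

\begin{proof}
Let $\Sigma$ be a leaf of $U$. The tangent spaces of the connected
manifold $C=D\times_Gp^{-1}(\Sigma)$ are spanned by the hamiltonian vector
fields $u_Y$ and $\pi^\sharp d\tilde f$, where $f\in p^*C^\infty(U)$. Thus
$C$ lies in a single leaf $\Y$. By \eqref{conormal}, $T_yC$ is the image
under $\pi^\sharp$ of the conormal space of the $D$-orbit, that is, the
kernel of $d\Phi$ in $T_y\Y$. By the implicit function theorem, the zero
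level of $\Y$ is contained, near $y$, in a submanifold whose tangent space
at $y$ is this kernel. Hence $C$ is open in the zero level of $\Y$. The
space $(Z_\Y\cap p^{-1}U)/G$ is thus partitioned into connected open sets
which are leaves of $U$. The second assertion follows from Theorem
\ref{leaves}.
\end{proof}

\section{Reduction by smaller groups}

In this section we determine when $D$ can be replaced by a compact
subgroup of $G$, and we show that it cannot always be replaced by $G$.

\subsection{Cross-sections}
We shall use a variant of the symplectic cross-section construction (see
\cite{GS}).

\begin{proposition} \label{cross}
Let $(\Y,\pi,\Phi)$ be a hamiltonian $D$-space, and let $K\subset D$ be a
closed subgroup with an invariant splitting $\dd=\kk\oplus\m$. Let $X'$ be
a $K$-invariant submanifold of $\Y$. Assume that the action induces an
isomorphism $\m\to T_y\Y/T_yX'$ at each point $y$ of
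$Z'=X'\cap\Phi^{-1}(0)$. Then some $K$-invariant submanifold $Y'$ of $X'$
is a hamiltonian $K$-space with zero level $Z'$, and the inclusion carries
its transverse bivectors along $Z'$ to those of $\Y$. If $\Y$ is
symplectic, so is $Y'$.
\end{proposition}

\begin{proof}
For $y\in X'$, let $\nu_y$ be the conormal space of $X'$. We pull back
$\pi_y$ to a bilinear form on $\nu_y\oplus\m$ by
$(\gamma,u)\mapsto\gamma+d\Phi_u$. At a point of $Z'$ this form is
nondegenerate, because $\m$ is isotropic and is dually paired with
$\nu_y$. Let $Y'$ be the set of points of $X'$ at which the form is
nondegenerate and $\Phi_u=0$ for all $u\in\m$. It is a $K$-invariant
submanifold containing $Z'$, and $\pi$ is nondegenerate on its conormal
bundle $\mathcal N=\nu\oplus d\Phi_\m$.

Along $Y'$ we therefore have $T\Y=TY'\oplus\pi^\sharp\mathcal N$ and
$\pi=\pi'+\pi''$, where $\pi'$ is the Poisson bivector of the Dirac
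bracket on $Y'$. It is nondegenerate if $\pi$ is. For $u\in\kk$, the vector
field $u_\Y=-\pi^\sharp d\Phi_u$ is tangent to $Y'$, and so it equals
$-\pi'^\sharp d\Phi_u$. Thus the $\kk$-component of $\Phi$ is a moment map
on $Y'$, with zero level $Z'$.

Finally, at $y\in Z'$, a covector conormal to $D\cdot y$ is
$\pi$-orthogonal to $d\Phi_\m$. So is its component in $\mathcal N_y$,
which must then lie in the lagrangian subspace $d\Phi_\m$. Hence $\pi''$
vanishes on pairs of such covectors.
\end{proof}

\subsection{Proper actions}
Let $K$ be a maximal compact subgroup of $G$. Every compact subgroup of $G$
is conjugate to a subgroup of $K$, and $G/K$ is $K$-equivariantly
diffeomorphic to a linear representation $E$ of $K$, with $eK$
corresponding to $0$ \cite[Chapter XV, Theorem 3.1]{Ho}. When $Z=X$, the
next statement is Abels' theorem on global slices \cite{Ab}.

\begin{proposition} \label{slice}
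Let $G$ act on a manifold $X$, and let $Z\subset X$ be a closed invariant
subset on which the action is proper. There is a $K$-invariant submanifold
$X'\subset X$ such that $\g/\kk\to T_yX/T_yX'$ is an isomorphism for each
$y\in X'$, and such that $G\times_K(X'\cap Z)\to Z$ is a diffeomorphism.
\end{proposition}

\begin{proof}
Each orbit in $Z$ contains a point $z$ whose stabilizer $H$ lies in $K$.
Let $T\subset X$ be a small $H$-invariant disc through $z$, complementary
to the orbit. The map $G\times_HT\to X$ is a local diffeomorphism. If $T$
is small enough, it is injective on $G\times_H(T\cap Z)$. Otherwise there
would be distinct points $[g_n,t_n]$ and $[e,t'_n]$ with the same image,
with $t_n,t_n'\in T\cap Z$ tending to $z$. By properness a subsequence of
$(g_n)$ would converge in $H$, contradicting local injectivity at $[e,z]$.

Thus $Z$ is covered by invariant open sets $G\times_H(T\cap Z)$, each of
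which has a smooth equivariant map to $G/K$. Since $Z/G$ is paracompact,
these charts also provide a locally finite partition of unity
$(\psi_n)_{n\geq1}$ by smooth invariant functions, each supported in a
chart. Let $f_n$ be the map to $G/K$ on that chart.

We have $G/K\times G/K=G\times_KE$. Contracting $E$, we obtain a smooth
family of $G$-equivariant maps $q_t:G/K\times G/K\to G/K$, equal to the
first projection for $t$ near $0$ and to the second for $t$ near $1$. On
the set where $\psi_1+\dots+\psi_n>0$ we define inductively
$$
F_1=f_1,\qquad F_n=q_{t_n}(F_{n-1},f_n),\qquad
t_n=\psi_n/(\psi_1+\dots+\psi_n) \ ,
$$
where $F_n=F_{n-1}$ if $t_n=0$, and $F_n=f_n$ if $t_n=1$. These maps are
smooth, and the sequence is locally stationary. Its limit is a smooth
$G$-equivariant map $f:Z\to G/K\cong E$.

Extend $f$ to a smooth map $X\to E$, and average it over $K$. Let $X'$ be
the set of zeros $y$ of this extension at which $u\mapsto df(u_X(y))$
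induces an isomorphism $\g/\kk\to E$. By equivariance, $X'$ contains all
the zeros of $f$ in $Z$. Local sections of $G\to G/K$ provide a smooth
inverse of $G\times_K(X'\cap Z)\to Z$.
\end{proof}

Now let $\Y$ be the model $Y$, or one of its symplectic leaves, or one of
the spaces $Y_s$, $Y_{L,s}$. Its zero level is $D\times_GZ$, where
$Z=\Y\cap M$ has the smooth structure induced by $\Y$. For instance, $Z=M$
if $\Y=Y$, and $Z=G\times_{G_s}\mu^{-1}(s)$ if $\Y=Y_s$.

\begin{definition}
The reduction of $\Y$ {\it can be performed with} a closed subgroup
$K\subset G$ if there is a $K$-invariant submanifold $Y'\subset\Y$ which
is a hamiltonian $K$-space, symplectic if $\Y$ is, with the following
properties. Its zero level $Z'$ lies in $Z$, the map $G\times_KZ'\to Z$ is
a diffeomorphism, and the transverse bivectors of $Y'$ along $Z'$ are
carried to those of $\Y$.
\end{definition}

In this situation $Z/G=Y'\qu K$, with the same stabilizers and the same
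Poisson structure.

\begin{theorem} \label{compact}
{\rm (i)} If $\g$ has a $G$-invariant complement in $\dd$, the reduction
of $\Y$ can be performed with $G$.

{\rm (ii)} It can be performed with a maximal compact subgroup $K$ of $G$
if and only if $G$ acts properly on $Z$.

In particular, if $G_s$ acts properly on $\mu^{-1}(s)$, then
$\mu^{-1}(s)/G_s$ is the quotient at level zero of a hamiltonian
$K$-space, which is symplectic if $M$ is nondegenerate.
\end{theorem}

\begin{proof}
Let $X_\Y$ be the fibre of $\Y\to D/G$ over $o$. Then
$\Y=D\times_GX_\Y$, and $Z=X_\Y\cap\Phi^{-1}(0)$ is closed in $X_\Y$. For
(i), apply Proposition \ref{cross} to the subgroup $G$ and to $X'=X_\Y$.

If $G$ acts properly on $Z$, Proposition \ref{slice} yields a submanifold
$X'\subset X_\Y$. The action induces isomorphisms of $\g/\kk$ with the
normal space of $X'$ in $X_\Y$, and of $\dd/\g$ with the normal space of
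$X_\Y$ in $\Y$. Since $K$ is compact, $\kk$ has an invariant complement in
$\dd$, and Proposition \ref{cross} applies. Conversely, the action of $G$
on $G\times_KZ'$ is proper when $K$ is compact. For the last assertion,
note that $G$ acts properly on $G\times_{G_s}\mu^{-1}(s)$ if and only if
$G_s$ acts properly on $\mu^{-1}(s)$.
\end{proof}

For a proper action, we define the symplectic leaves of $M/G$ as the
classes of points that can be joined by piecewise trajectories of the
vector fields $P^\sharp df$, with $f$ invariant.

\begin{corollary} \label{properleaves}
Let $G$ act properly on a quasi-Poisson space $M$. For each level $Z_\Y$,
the space $Z_\Y/G$ is the quotient at level zero of a symplectic
hamiltonian $K$-space. The symplectic leaves of $M/G$ are the connected
components of the orbit type strata of these spaces. If $\mu$ is a moment
map, they are the connected components of the orbit type strata of the
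spaces $(L\cap\mu^{-1}(s))/G_s$.
\end{corollary}

\begin{proof}
The action on $Z_\Y$ is proper, so Theorem \ref{compact} gives the first
assertion. By \cite[Theorem 2.1]{SL} and its proof, the connected orbit
type strata of such a quotient are symplectic manifolds. Their tangent
space at the class of a point $m$, with stabilizer $H$, is the space
$V^H$ of fixed vectors in the symplectic slice $V$. Here $V$ is the image
of the transverse bivector of $P$ at $m$.

For invariant $f$, the field $P^\sharp df$ is the restriction of the
invariant hamiltonian field $\pi^\sharp d\tilde f$. Its flow preserves
levels and stabilizers, and therefore the connected strata. By the slice
theorem, the differentials at $m$ of invariant functions fill the
$H$-fixed part of the conormal space of the orbit. The fields
$P^\sharp df$ thus span $V^H$, and their flows are transitive on each
connected stratum. The last assertion follows from Theorem \ref{leaves}.
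\end{proof}

\subsection{A nilpotent Poisson Lie group}
We now show that the hypothesis in Theorem \ref{compact}(i) cannot be
dropped. The obstruction comes from the linear variation of reduced
symplectic classes, due to Duistermaat and Heckman \cite{DH}.

Let $W$ have the basis $e_1,\dots,e_4,\e^1,\dots,\e^4$, with
$(e_i|\e^k)=\delta_i^k$ and $(e_i|e_k)=(\e^i|\e^k)=0$. Let $A$ be the
anti-symmetric operator on $W$ given by
$$
e_3\mapsto e_1\mapsto\e^2\mapsto-\e^4\mapsto0,\qquad
e_4\mapsto e_2\mapsto-\e^1\mapsto\e^3\mapsto0 \ .
$$
Let $\dd$ be the orthogonal sum of $W$ and of a plane with isotropic basis
$e_0,\e^0$, where $(e_0|\e^0)=1$. We let $e_0$ be central, and set
$$
[\e^0,w]=Aw,\qquad [w,w']=(Aw|w')e_0\qquad (w,w'\in W).
$$
This is a nilpotent Lie algebra with an invariant scalar product. The
spans $\g$ of $e_0,\dots,e_4$ and $\h$ of $\e^0,\dots,\e^4$ are
subalgebras, and form a Manin triple with $\dd$. Up to anti-symmetry, the
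only nonzero bracket in the basis of $\g$ is $[e_1,e_2]=e_0$. The only
nonzero cobrackets are $F(e_3)=e_1\wedge e_0$ and $F(e_4)=e_2\wedge e_0$.
Let $D$ be the quotient of the simply connected group of $\dd$ by
$\exp(\ZZ e_0)$, and let $G$ be the connected subgroup with Lie algebra
$\g$. It is closed, and $e_0$ generates a central circle.

\begin{theorem} \label{counter}
For this group pair, there is a symplectic manifold $M$ with a Poisson
action of $G$, whose moment map $\mu:M\to S$ is a proper submersion, and
which has the following properties.

{\rm (i)} The $G$-manifold $Z=\mu^{-1}(o)$ is not a connected component of
the zero level of any symplectic hamiltonian $G$-space.

{\rm (ii)} No hamiltonian $G$-space has $0$ as a regular value, $M$ as its
zero level, and the same transverse bivectors as $M$.
\end{theorem}

\begin{proof}
{\it The target.} We use the coordinates $t,y_1,\dots,y_4$ of the point
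$\exp(t\e^0)\exp(\sum y_i\e^i)\,o$ of $S$. Then
$$
(e_0)_S=0,\qquad \e^0_S=-\partial_t,\qquad
w_S=-\sum_i(w|e^{tA}e_i)\,\partial_{y_i}\quad(w\in W).
$$
It follows that $t$ is a Casimir function of $P_S$, that
$\{y_1,y_3\}=\{y_2,y_4\}=0$, and that
$$
\{y_1,y_2\}=-t,\qquad \{y_1,y_4\}=\{y_3,y_2\}=-\frac{t^2}2,\qquad
\{y_3,y_4\}=-\frac{t^3}3 \ .
$$
The forms $\hat e_0,\dots,\hat e_4$ are $dt$, $dy_1$, $dy_2$,
$dy_3-t\,dy_1$ and $dy_4-t\,dy_2$. In the coordinates $t$ and
$$
x_1=y_1,\quad x_2=-y_2,\quad x_3=y_3-\tfrac t2y_1,\quad x_4=6ty_2-12y_4 \ ,
$$
the bivector becomes
\begin{equation} \label{PS}
P_S=t\,\partial_{x_1}\wedge\partial_{x_2}
+t^3\,\partial_{x_3}\wedge\partial_{x_4} \ .
\end{equation}

{\it The space $M$.} Let $B=\R^8/\ZZ^8$, with coordinates
$\phi_1,\dots,\phi_4,\psi_1,\dots,\psi_4$, and set
\begin{gather*}
\omega_0=d\psi_1\wedge d\psi_2+d\psi_3\wedge d\psi_4 \ ,\\
\sigma=d\phi_1\wedge d\phi_2+d\phi_3\wedge d\psi_2
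+d\psi_1\wedge d\psi_4+d\psi_3\wedge d\phi_4 \ .
\end{gather*}
The form $\sigma$ is integral, and $\int_B\sigma^4\neq0$. Let $Z\to B$ be
a principal $\R/\ZZ$-bundle with a connection form $\theta$ such that
$d\theta=\sigma$. Let $M=Z\times S$, let $\mu$ be the second projection,
and let
$$
\omega=\omega_0+d\Big(t\theta+\sum_ix_i\,d\phi_i\Big) \ .
$$
With $\beta_1=d\psi_1+t\,d\phi_3$, $\beta_2=d\psi_2+t\,d\psi_4$,
$\beta_3=d\psi_3-t^2d\phi_3$ and $\beta_4=d\psi_4+t\,d\phi_4$, this closed
form is
\begin{multline*}
\omega=dt\wedge\theta+\sum_idx_i\wedge d\phi_i
+t\,d\phi_1\wedge d\phi_2+t^3d\phi_3\wedge d\phi_4\\
+\beta_1\wedge\beta_2+\beta_3\wedge\beta_4 \ .
\end{multline*}
Since $dt,\theta,dx_i,d\phi_i,\beta_i$ form a coframe, $\omega$ is
symplectic. We define its Poisson bivector $P$ by $i_{X_f}\omega=-df$,
where $X_f=\{\cdot,f\}$. The last formula shows that $X_t$ generates the
principal circle action. It also shows that $\{x_1,x_2\}=t$ and
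$\{x_3,x_4\}=t^3$, and that the other brackets of $t,x_1,\dots,x_4$ vanish.
By \eqref{PS}, $\mu$ is a Poisson map.

We set $(e_i)_M=P(\cdot,\mu^*\hat e_i)$. Explicitly, these five vector
fields are
$$
X_t,\quad X_{y_1},\quad X_{y_2},\quad X_{y_3}-tX_{y_1},\quad
X_{y_4}-tX_{y_2} \ .
$$
The formulas $[X_f,X_g]=-X_{\{f,g\}}$ and $\Lie_{fX_g}P=X_g\wedge X_f$ show
that they define an action of $\g$, and that $\Lie_{x_M}P=-F(x)_M$. They
are $\mu$-related to the complete fields $(e_i)_S$, and $\mu$ is proper, so
they are complete. Since $X_t$ has period $1$, we obtain a Poisson action
of $G$ with moment map $\mu$. It is locally free, because the forms
$\mu^*\hat e_i$ are independent and $P$ is nondegenerate.

{\it Proof of} (i). Suppose that $Z$ is a component of the zero level of
$(Y',\omega',\Phi')$. The action is locally free along $Z$, so $\Phi'$ is a
submersion there. The map $\Phi'$ is invariant under the central circle,
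and $Z$ is compact. Hence $Z$ has a neighborhood which is
circle-equivariantly diffeomorphic to $Z\times O$, where $O\subset\g^*$ is
a ball and $\Phi'$ is the second projection. The closed form
$\omega'-d(\Phi'_{e_0}\theta)$ is annihilated by $(e_0)_{Y'}$, and descends
to $B\times O$. Consequently, the restriction of $\omega'$ to
$Z\times\{\nu\}$ descends to a closed form $\omega'_\nu$ on $B$, and
$$
[\omega'_\nu]=[\omega'_0]+\la\nu,e_0\ra\,[\sigma] \ .
$$
The element $e_3$ is central in $\g$. Thus $(e_3)_{Y'}$ is tangent to
$Z\times\{\nu\}$, and lies in the kernel of the restriction of $\omega'$.
For small $\nu$, it is everywhere independent of $(e_0)_{Y'}$. Then
$\omega'_\nu$ is degenerate at each point of $B$, so
$(\omega'_\nu)^4=0$. The polynomial
$\tau\mapsto\int_B(\omega'_0+\tau\sigma)^4$ therefore vanishes near
$\tau=0$. This is absurd, since its leading coefficient is
$\int_B\sigma^4\neq0$.

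{\it Proof of} (ii). Let $(Y',\pi',\Phi')$ be such a space. At $m\in Z$,
the image of the transverse bivector of $P$ is
$\ker d_m\mu/\g\cdot m=T_mZ/\g\cdot m$. Hence $\pi'^\sharp$ maps the
conormal bundle in $Y'$ of the $G$-orbits of $Z$ onto $TZ$. It follows that
the connected manifold $Z$ lies in one symplectic leaf of $Y'$, and that
$TZ$ is the kernel of $d\Phi'$ on this leaf. As in the proof of Corollary
\ref{smooth}, $Z$ is open in the zero level of the leaf. Being compact, it
is a connected component, which contradicts (i).
\end{proof}

\begin{remark}
By Theorem \ref{leaves}, $D\times_GZ$ is the zero level of a symplectic
hamiltonian $D$-space. The above obstruction does not apply to it, because
$e_3$ is not central in $\dd$. We do not know an exact description of the
group pairs for which every reduction can be performed with $G$. Theorem
\ref{compact}(i) gives a sufficient condition, and Theorem \ref{counter}
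shows that some condition is needed.
\end{remark}

\end{document}
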